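# Stochastic wave function approach to correlation functions of open quantum systems with arbitrary time ordering

Claude

*Autonomous unpublished manuscript*

**Abstract.** A stochastic wave function scheme is constructed for multitime correlation functions of a Markovian open quantum system with the operators in any temporal order. For a system with $D$ levels and a time contour that is folded $k$ times, the generalized quantum regression theorem requires up to $D^{2k}$ coupled equations. It is shown that the same function is obtained from a piecewise deterministic Markov process whose state vectors have at most $D^k$ components. The process follows the contour and revises the record of emitted photons on every branch. The estimator is unbiased and bounded by the product of the operator norms. The number of realizations needed for a given absolute error is therefore independent of the times, the dimension and the ordering. Time-ordered functions and the doubled Hilbert space method correspond to $k=1$. Two examples show that a direct unraveling of the regression equation can have an exponentially larger variance, and that no classical method can be polynomial in $k$ unless quantum computers can be simulated efficiently.

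## I. Introduction

Stochastic wave function methods replace the density matrix of an open system by an ensemble of random state vectors [1,2]. For $D$ levels one propagates $D$ numbers instead of $D^2$, at the price of a statistical error. Breuer, Kappler and Petruccione [3] extended this saving to all time-ordered multitime correlation functions. They wrote such a function as the scalar product of two vectors and sampled the pair by one jump process in the doubled Hilbert space $\mathcal H\oplus\mathcal H$. Further pair processes were studied in Ref. [4].

A general correlation function of Heisenberg operators of the system has the form

$$
g=\langle\phi_0,\mathrm{vac}|\,Y_n(t_n)\cdots Y_1(t_1)\,|\psi_0,\mathrm{vac}\rangle. \tag{1}
$$

It is time ordered if the sequence $t_1,\dots,t_n$ first rises and then falls. Other orderings describe the scrambling of quantum information [5], and they occur in photodetection behind an interferometer with a delay line [6]. They require the system *and its environment* to be propagated backward in time, so that emitted photons can be reabsorbed.

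To our knowledge, the best general method for these functions is the generalized regression theorem of Blocher and Mølmer [6]; see also Refs. [5,7]. It propagates a tensor with one index for each branch of the time contour, that is, $D^4$ numbers for $\langle Y^\dagger(t)V^\dagger(0)Y(t)V(0)\rangle$. This tensor equation can be unraveled by the method of Ref. [8] for time-local equations. However, the equation is not of Lindblad form in general, and the resulting weights can have exponentially large variance (Sec. V B). Quantum trajectories have also been applied to the dissipative echo of Ref. [9], most recently in Ref. [10]. There the environment is not reversed, and the quantity obtained differs from Eq. (1).

In this article we extend the result of Ref. [3] to every ordering. Suppose that the sequence of times has $k$ local maxima. We construct a random variable $Z$ with

$$
\mathrm E\,Z=g,\qquad |Z|\le \mathcal N:=\prod_{a=1}^n\|Y_a\|, \tag{2}
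$$

from a jump process whose state vectors have at most $D^w$ components. The exponent $w\le k$ is defined in Sec. II B, and it is always smaller than the exponent $W$ of the regression theorem.

| Correlation function | Regression theorem | Present process |
|---|---|---|
| time ordered | $D^2$ | $D$, as in Ref. [3] |
| four operators, any order | up to $D^4$ | at most $D^2$ |
| $\langle[Y(t)V(0)]^k\rangle$ | $D^{2k}$ | $D^k$ |

The construction draws on two ideas from other contexts. The first is Bell's minimal jump process [11], which keeps a configuration distributed according to the Born rule and has been used for non-Markovian unravelings [12]. The second is the observation of Bravyi, Gosset and Liu [13] that the output of a circuit can be sampled gate by gate from amplitudes alone, without marginal probabilities. That observation is the origin of the square root in the table. What is added here is a continuous-time process of this kind on a folded contour, with the environment eliminated exactly, together with proofs of its existence and of the bounds on its variance and number of jumps.

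Section II fixes the model and the notation. The process is derived in Sec. III. Section IV gives the simulation algorithm and its cost, and Sec. V treats examples. All results are analytical.

## II. Photon records and time contours

### A. The model

The system has Hilbert space $\mathcal H=\mathbb C^D$, Hamiltonian $H(t)$ and jump operators $J_\mu(t)$, $\mu=1,\dots,r$. These are bounded and piecewise continuous in $t$, and the rates are included in the $J_\mu$. We put $\gamma=\sup_t\|\sum_\mu J_\mu^\dagger J_\mu\|$. The vectors $\psi_0$ and $\phi_0$ are normalized.

In the Markov limit the system and its environment evolve according to [14,15]

$$
dU(t,s)=\Big[\sum_\mu\big(J_\mu\,dB_\mu^\dagger-J_\mu^\dagger\,dB_\mu\big)-\Big(iH+\tfrac12\sum_\mu J_\mu^\dagger J_\mu\Big)dt\Big]U(t,s), \tag{3}
$$

with $U(s,s)=I$ and the environment initially in the vacuum. We take Eq. (3) as the definition of the model. Broadband thermal and squeezed reservoirs are included, since their noise operators are linear combinations of vacuum noises and their adjoints.

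We use two standard results [14]. First, Eq. (3) has a unique adapted solution, which is unitary and satisfies $U(t,s)U(s,u)=U(t,u)$. Second, products are differentiated with the Itô rule, in which $dB_\mu dB_\nu^\dagger=\delta_{\mu\nu}dt$ is the only nonvanishing product of differentials.

We set $U(s,t)=U(t,s)^\dagger$ and $Y(t)=U(0,t)YU(t,0)$. All $t_a$ may be assumed to lie inside an interval $(0,T)$. If necessary, we add a short initial period with $H=J_\mu=0$.

A *record* $\xi$ is a finite set of points $(t,\mu)$ with distinct times in $(0,T)$. Integration over records means

$$
\int d\xi=\sum_{N\ge0}\ \sum_{\mu_1,\dots,\mu_N}\ \int_{0<s_1<\dots<s_N<T}ds_1\cdots ds_N .
$$

A vector of the total system is a function $\Theta(\xi)\in\mathcal H$ with $\|\Theta\|^2=\int d\xi\,\|\Theta(\xi)\|^2$. Singling out one point $e$ of a record gives the identity

$$
\int d\xi\sum_{e\in\xi}f(e,\xi\setminus e)=\int d\xi\sum_\mu\int_0^Tdt\,f\big((t,\mu),\xi\big). \tag{4}
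$$

### B. Cutting the contour

The *contour* of Eq. (1) is the path $0\to t_1\to\dots\to t_n\to0$. Its maximal monotone pieces are its *branches*; for $k$ maxima there are $2k$ of them [16]. The *width* of a path is the largest number of its branches that pass over one time. We denote the width of the full contour by $W$.

Cut the contour at a time $t_*$ between $t_c$ and $t_{c+1}$, and replace each $Y_a$ by $Y_a/\|Y_a\|$. Then

$$
g=\mathcal N\langle\Theta^-|\Theta^+\rangle, \tag{5}
$$

where

$$
\begin{aligned}
\Theta^+&=U(t_*,t_c)\,Y_c\,U(t_c,t_{c-1})\cdots Y_1\,U(t_1,0)\,|\psi_0,\mathrm{vac}\rangle,\\
\Theta^-&=U(t_*,t_{c+1})\,Y_{c+1}^\dagger\,U(t_{c+1},t_{c+2})\cdots Y_n^\dagger\,U(t_n,0)\,|\phi_0,\mathrm{vac}\rangle.
\end{aligned}
$$

Let $w$ be the larger of the widths of the two halves, with the cut chosen to make it minimal. A cut after the $k$th branch shows that $w\le k$. After a cut at the highest maximum, each half passes over every time covered by the other, so $w\le W-1$. Thus

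$$
W/2\le w\le\min(k,W-1). \tag{6}
$$

If all branches pass over a common time, then $W=2k$ and $w=W/2$.

## III. Derivation of the stochastic process

We now treat one of the two vectors in Eq. (5). We call it $\Theta$ and its initial state $\psi_0$. The aim is to draw a record with density $\|\Theta(\xi)\|^2$.

### A. Propagation for a given record

Let the half contour have $m$ branches. Branch $j$ covers an interval $I_j$ with indicator function $\chi_j$, and it has direction $\epsilon_j=(-1)^{j-1}$. We extend it to all of $[0,T]$ by defining

$$
J_{j\mu}=\epsilon_j\chi_jJ_\mu,\qquad K_j=i\epsilon_j\chi_jH+\tfrac12\sum_\mu J_{j\mu}^\dagger J_{j\mu}. \tag{7}
$$

Let $F_j(t)$ be the product, in contour order, of the operators placed on branch $j$ at time $t$, with $F_j(t)=I$ if there is none. An operator at a turning point is assigned to the first of the two branches. Note that $\|F_j\|\le1$.

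The passage through $[0,T]$ in direction $\epsilon_j$ is called *sweep* $j$. Its parameter is $\tau=t$ for odd $j$ and $\tau=T-t$ for even $j$. A dot denotes $d/d\tau$.

Fix a basis $e_1,\dots,e_D$ of $\mathcal H$, to which all transposes refer, and put $\Omega=\sum_ae_a\otimes e_a$. Starting from $\mathcal C_{0\mu}=\mathcal K_0=0$ and $\mathcal F_0=1$, we define operators on $\mathcal H^{\otimes j}$ by

$$
\begin{aligned}
\mathcal C_{j\mu}&=\mathcal C_{j-1,\mu}^T\otimes I+I\otimes J_{j\mu},\\
\mathcal K_j&=\mathcal K_{j-1}^T\otimes I+I\otimes K_j+\sum_\mu\mathcal C_{j-1,\mu}^T\otimes J_{j\mu}^\dagger,\\
\mathcal F_j&=\mathcal F_{j-1}^T\otimes F_j .
\end{aligned}\tag{8}
$$

The last term of $\mathcal K_j$ describes the absorption of photons created on earlier branches, as in a cascaded system [17].

For a given record we define a vector $x_j(t;\xi)\in\mathcal H^{\otimes j}$. It begins sweep $j$ with the value

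$$
x_0^{\rm in}=1,\qquad x_1^{\rm in}=\psi_0,\qquad x_j^{\rm in}=x_{j-2}^{\rm in}\otimes\Omega, \tag{9}
$$

and it obeys $\dot x_j=-\mathcal K_jx_j$. It is multiplied by $\mathcal C_{j\mu}(t)$ at each point $(t,\mu)\in\xi$, and by $\mathcal F_j(t)$ at each time at which an operator is placed.

We write $X_j$ for $x_j$ regarded as a $D\times D^{j-1}$ matrix, with the last tensor factor as row index. In this notation the three rules are

$$
\begin{aligned}
\dot X_j&=-K_jX_j-X_j\mathcal K_{j-1}-\sum_\mu J_{j\mu}^\dagger X_j\,\mathcal C_{j-1,\mu},\\
X_j&\to J_{j\mu}X_j+X_j\,\mathcal C_{j-1,\mu}\qquad\text{at a point of }\xi,\\
X_j&\to F_jX_j\mathcal F_{j-1}\qquad\text{at an operator}.
\end{aligned}\tag{10}
$$

### B. The conditional wave function

The process will be guided by

$$
\theta_j(t;\xi)=X_j(t;\xi)\,x_{j-1}(t;\xi)\in\mathcal H. \tag{11}
$$

Successive sweeps have opposite directions. The first factor therefore depends on the part of the record that sweep $j$ has passed, and the second on the part still ahead. A point or an operator located exactly at $t$ belongs to the second factor before the sweep crosses it, and to the first factor afterwards.

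At the beginning, $\theta_1$ equals $\psi_0$ for the empty record and vanishes otherwise. By Eq. (9), the initial value of $\theta_j$ is $X_{j-1}x_{j-2}^{\rm in}$, which is the final value of $\theta_{j-1}$. We show in the Appendix that

$$
\Theta(\xi)=\theta_m(\text{end of sweep }m;\xi). \tag{12}
$$

Applied to the uncut contour and the empty record, Eq. (12) is the generalized regression theorem in the present notation.

We drop the index $j$ on $\theta$. For a time $t$ that does not occur in $\xi$, define

$$
\eta_\mu=X_j\,\mathcal C_{j-1,\mu}\,x_{j-1},\qquad \zeta_\mu=\eta_\mu+J_{j\mu}\theta. \tag{13}
$$

By Eq. (10), these are the values of $\theta$ for the enlarged record $\xi\cup\{(t,\mu)\}$ just before and just after the sweep crosses $t$.

Along sweep $j$ the derivative of $x_{j-1}$ is $+\mathcal K_{j-1}x_{j-1}$. The terms with $\mathcal K_{j-1}$ therefore cancel in the derivative of Eq. (11), leaving

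$$
\dot\theta=-K_j\theta-\sum_\mu J_{j\mu}^\dagger\eta_\mu. \tag{14}
$$

At an operator, Eq. (10) gives $\theta\to F_j\theta$. In particular, $\theta$ is continuous at the operators of earlier branches.

Now put

$$
p=\|\theta\|^2,\qquad a_\mu=\|\eta_\mu\|^2,\qquad b_\mu=\|\zeta_\mu\|^2 .
$$

Equations (7), (13) and (14) yield the balance equation

$$
\dot p=-\sum_\mu\Big(\|J_{j\mu}\theta\|^2+2\,\mathrm{Re}\langle J_{j\mu}\theta|\eta_\mu\rangle\Big)=\sum_\mu(a_\mu-b_\mu). \tag{15}
$$

At a point $e=(t,\mu)$ of the record, $p$ jumps from $a_\mu$ to $b_\mu$, both evaluated for $\xi\setminus e$.

All these quantities are bounded by $C^{1+|\xi|}$ for some constant $C$, so their integrals over records converge. On integrating over $\xi$, the jumps of $p$ cancel the drift (15), by Eq. (4). Hence

$$
\int d\xi\,p\quad\text{is constant between the operators of branch }j. \tag{16}
$$

### C. The jump rules

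The process starts from the empty record and performs the sweeps $j=1,\dots,m$. With $y_+=\max(y,0)$, its rules are the following.

1. **Emission.** The point $(t,\mu)$ is added to the record at the rate $\lambda_\mu=(b_\mu-a_\mu)_+/p$.
2. **Absorption.** When the sweep arrives at a point $(t,\mu)$ of the record, that point is deleted with probability $(a_\mu-b_\mu)_+/a_\mu$ and is kept otherwise. Here $a_\mu$ and $b_\mu$ refer to the record without that point.
3. **Operators.** At an operator of the present branch, the realization continues with probability $\|F_j\theta\|^2/\|\theta\|^2$ and is stopped otherwise.

The waiting time for an emission is determined by the total rate $\lambda=\sum_\mu\lambda_\mu$. Between events the evolution is linear and deterministic.

### D. Probability distribution of the record

We claim that the process is well defined with probability one, and that at every stage

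$$
\mathrm{Prob}(\text{not stopped, record in }d\xi)=p(\xi)\,d\xi. \tag{17}
$$

Equation (17) holds initially. It is preserved by rule 3 and at the change from one sweep to the next. It thus suffices to assume it at $\tau_0$ and to prove it on a following interval that contains no operator of the present branch.

The rates are unbounded near the zeros of $p$. We must therefore exclude both that a zero is reached and that the jumps accumulate. Georgii and Tumulka [18] solved the corresponding problem for Bell's process on a lattice, and we follow the same general strategy.

*Zeros are not reached.* If $p=0$, then $\zeta_\mu=\eta_\mu$ and hence $a_\mu=b_\mu$. We set $\lambda_\mu=0$ there. A deletion requires $a_\mu>b_\mu$, so it leads to a record with $p>0$. An emission, or the keeping of a point, leads to the value $b_\mu$ and has nonzero probability only if $b_\mu>0$.

Between events, Eq. (15) reads

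$$
\dot p=-\lambda p+\sum_\mu(a_\mu-b_\mu)_+ . \tag{18}
$$

Thus $d\ln p/d\tau\ge-\lambda$. Before $p$ can vanish, $\int\lambda\,d\tau$ must diverge, and an emission then occurs first with probability one.

*Upper bound on the density.* Let $q^N(\xi)$ be the density of the realizations that have changed their record at most $N$ times since $\tau_0$, and put $q^{-1}=0$. For fixed $\xi$, the rules give

$$
\dot q^N(\xi)=-\lambda\,q^N(\xi)+\sum_\mu q_-^{N-1}\big(\xi\cup\{(t,\mu)\}\big)\,\frac{(a_\mu-b_\mu)_+}{a_\mu} \tag{19}
$$

between the points of $\xi$. At a point $e=(t,\mu)\in\xi$ they give

$$
q_+^N(\xi)=q_-^N(\xi)\min(1,b_\mu/a_\mu)+\lambda_\mu\,q^{N-1}(\xi\setminus e). \tag{20}
$$

The subscripts $-$ and $+$ on $q$ denote the values before and after crossing $t$. Terms with $a_\mu=0$ in a denominator carry no probability and are omitted.

Between the points of $\xi$ the function $q^N$ is absolutely continuous, even across zeros of $p$. Indeed, it is a superposition of survival factors $\exp(-\int\lambda\,d\tau)$, each of which decreases continuously to zero before or at the next zero of $p$. Equation (19) holds almost everywhere.

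Suppose that $q^{N-1}\le p$, and put $z=p-q^N$. Since $p_-(\xi\cup\{(t,\mu)\})=a_\mu$, comparison of Eqs. (18) and (19) gives $\dot z\ge-\lambda z$. The identity

$$
b_\mu=\min(a_\mu,b_\mu)+(b_\mu-a_\mu)_+
$$

and Eq. (20) show that $z_-\ge0$ implies $z_+\ge0$. Thus $z$ starts at zero, cannot decrease while negative, and cannot become negative at a jump. It follows that $q^N\le p$. By induction this holds for all $N$, and so

$$
q:=\lim_{N\to\infty}q^N\le p .
$$

*The jumps do not accumulate.* The mean number of emissions before any accumulation time is

$$
\int d\tau\int d\xi\,\lambda q\le\int d\tau\int d\xi\sum_\mu b_\mu<\infty .
$$

Every deletion removes one of the finitely many points present at $\tau_0$. The total number of changes is therefore finite with probability one, and $\int d\xi\,q$ is conserved.

By Eq. (16), $\int d\xi\,p$ is conserved as well, and the two integrals agree at $\tau_0$. Together with $q\le p$ this gives $q=p$ almost everywhere, which proves Eq. (17).

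### E. The number of jumps

The vector $x_j$ jumps whenever a point is emitted or kept. By the preceding section, the mean rate of these events is at most $\int d\xi\sum_\mu b_\mu$.

According to Eq. (8), $\mathcal C_{j\mu}(t)$ is a sum of at most $w$ nonzero terms, one for each branch $l\le j$ that passes over $t$. The $l$th term acts in the same way as an additional operator $J_{l\mu}$ placed on branch $l$ at time $t$. Hence

$$
\zeta_\mu=\sum_l\theta^{(l,\mu)},
$$

where $\theta^{(l,\mu)}$ is the conditional wave function with this additional operator.

Immediately after the operator has acted, $\sum_\mu\int d\xi\,\|\theta^{(l,\mu)}\|^2\le\gamma$. This quantity cannot increase later, by Eq. (16) and $\|F_j\|\le1$. The triangle inequality now gives $\int d\xi\sum_\mu b_\mu\le w^2\gamma$, and therefore

$$
\mathrm E(\text{number of jumps in one sweep})\le w^2\gamma T. \tag{21}
$$

## IV. Calculation of multitime correlation functions

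### A. The simulation algorithm

One realization consists of four steps.

1. Choose $\Theta^+$ or $\Theta^-$, each with probability $1/2$.
2. Run the process of Sec. III C for the chosen half. If it is stopped, set $Z=0$ and finish.
3. For the final record $\xi$, calculate the amplitude of the other half from Eq. (12).
4. Set

$$
Z=\mathcal N\,\frac{2\langle\Theta^-(\xi)|\Theta^+(\xi)\rangle}{\|\Theta^+(\xi)\|^2+\|\Theta^-(\xi)\|^2}. \tag{22}
$$

The random choice in step 1 has also been used in Ref. [10]. Mixed initial states are treated by drawing $\psi_0=\phi_0$ from a corresponding ensemble.

By Eqs. (12) and (17), the realizations that are not stopped produce records with density

$$
\tfrac12\big(\|\Theta^+(\xi)\|^2+\|\Theta^-(\xi)\|^2\big).
$$

This cancels the denominator of Eq. (22), so that

$$
\mathrm E\,Z=\mathcal N\int d\xi\,\langle\Theta^-(\xi)|\Theta^+(\xi)\rangle=g .
$$

The Cauchy–Schwarz inequality gives $|Z|\le\mathcal N$. This proves Eq. (2), and it implies

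$$
\mathrm E\,|Z-g|^2\le\mathcal N^2-|g|^2. \tag{23}
$$

Applying Hoeffding's inequality to the real and imaginary parts, we find that

$$
R\ge4\,\varepsilon^{-2}\ln(4/\delta) \tag{24}
$$

realizations determine $g$ to within $\varepsilon\mathcal N$ with probability at least $1-\delta$. This number does not depend on $D$, $T$, $n$, the coupling strength or the ordering.

### B. Numerical effort

The vectors $x_j$ were defined with $j$ tensor factors, but at most $w$ of them have to be stored. The $l$th factor is acted on only while $t\in I_l$. Two successive branches are tied by a vector $\Omega$. The tie is at $t=0$ if they meet in a minimum of the contour, and at $t=T$ if they meet in a maximum. Neither factor is acted on between the tie and the turning point, so the tie may be moved to the turning point.

A propagation thus adjoins a pair of factors in the state $\Omega$ when it enters the two branches, and contracts a pair with $\Omega$ when it leaves them. For $t\in I_j$, the two vectors in Eq. (11) are propagated from opposite ends of $[0,T]$ toward $t$, so neither passes the free end of the contour. Each of them carries one factor for each of its branches over the current time. It therefore has at most $D^w$ components.

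Outside $I_j$ we have $a_\mu=b_\mu$, and the record does not change. Sweep $j$ can therefore be ended with its branch. Step 3 requires only two propagations, which meet at $t_*$.

By forming partial sums over the branches, one evaluates $\mathcal K_jx_j$ and all rates with $O(wr)$ applications of a $D\times D$ matrix to a single factor. For dense matrices this takes

$$
O(wr\,D^{w+1}) \tag{25}
$$

operations. The corresponding figure for the regression equation is $O(Wr\,D^{W+1})$.

During sweep $j$, the vector $x_{j-1}$ is needed in reverse order. On $I_j$ it has at most $D^{w-1}$ components. It can be stored at the $S$ integration points. Alternatively, it can be recomputed from $O(\log S)$ checkpoints with a logarithmic overhead [19].

One realization thus requires $O(k)$ propagations in dimension at most $D^w$, with $O(kw^2\gamma T)$ jumps on average.

## V. Examples

### A. Time-ordered and four-point functions

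For a time-ordered function we cut the contour at its maximum. Each half is then a single forward branch. We have $\eta_\mu=0$, and the rates take the usual form $\|J_\mu\theta\|^2/\|\theta\|^2$. Equation (22) is, up to the factor $2\mathcal N$, the expectation value of the raising operator in the doubled Hilbert space. This is the estimator of Ref. [3], with the weights of nonunitary operators replaced by rule 3.

For $\langle Y^\dagger(t)V^\dagger(0)Y(t)V(0)\rangle$ the two halves are $Y(t)V|\psi_0,\mathrm{vac}\rangle$ and $VY(t)|\psi_0,\mathrm{vac}\rangle$. The first sweep is an ordinary quantum trajectory $x_1$. The second propagates a matrix $X$ backward in time from the value $Y$, according to

$$
\dot X=i[H,X]+\sum_\mu\Big(J_\mu^\dagger XJ_\mu-\tfrac12\{J_\mu^\dagger J_\mu,X\}\Big),\qquad X\to[X,J_\mu]. \tag{26}
$$

The rates follow from

$$
\theta=Xx_1,\qquad \eta_\mu=XJ_\mu x_1,\qquad \zeta_\mu=[X,J_\mu]x_1 .
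$$

A realization of this out-of-time-order function therefore uses matrices of the same size as the ordinary master equation.

### B. Decaying two level atoms

Take $H=0$, $J=\sigma^-$, $\psi_0=\phi_0=|e\rangle$ and $Y=V=\sigma^z$. Let $\tau$ be the time elapsed in the backward branch. As long as no jump occurs, Eq. (26) gives

$$
X=(2e^{-\tau}-1)|e\rangle\langle e|-|g\rangle\langle g| .
$$

A jump turns $X$ into $-2e^{-\tau}\sigma^-$, after which no further jump is possible. For the empty record,

$$
p=(2e^{-\tau}-1)^2e^{\tau-t},\qquad a=e^{\tau-t},\qquad b=4e^{-2\tau}e^{\tau-t}.
$$

For $\tau<\ln2$, a photon from the first sweep is always kept. An empty record acquires a photon at the rate $(2e^{-\tau}+1)/(2e^{-\tau}-1)$, and it is completely depleted when $p$ vanishes at $\tau=\ln2$.

For $\tau>\ln2$, a photon is deleted with probability $1-4e^{-2\tau}$. Thus for $t>\ln2$ the final record is empty with probability

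$$
\int_{\ln2}^td\tau\,e^{\tau-t}(1-4e^{-2\tau})=(1-2e^{-t})^2,
$$

in agreement with Eq. (17). We have $Z=1$ for the empty record and $Z=-1$ otherwise, so that

$$
g=1-8e^{-t}(1-e^{-t}).
$$

The same value follows from the direct solution of Eq. (3) with one excitation.

For comparison, apply the method of Ref. [8] to the regression equation, integrated backward in time. It also uses Eq. (26), but with the rate $\|[X,J]\|_2^2/\|X\|_2^2$ formed from the Hilbert–Schmidt norm, and it compensates for this choice by a weight. The probability $P$ of the empty record then satisfies

$$
-\ln P\ \longrightarrow\ \int_0^1\frac{4u\,du}{1+(2u-1)^2}=\frac\pi2\qquad(t\to\infty).
$$

Now take $N$ independent atoms with $Y=V=\sigma^z\otimes\dots\otimes\sigma^z$. On the empty record the weighted estimator equals $(1-2e^{-t})^{2N}/P^N$. This record alone contributes

$$
(1-2e^{-t})^{4N}/P^N\ \longrightarrow\ e^{\pi N/2}
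$$

to the second moment. The estimator (22) has second moment at most $1$ for all $N$ and $t$.

### C. A decaying atom and a stable qubit

Finally we show that the growth of the effort with the number of folds cannot be made polynomial by any classical method, unless quantum computation can be simulated efficiently. Let the system consist of a stable qubit $A$ and an atom with $J=\sigma^-$, and let $H=0$. Then $D=4$.

On an interval of length $\Delta$ the state $|g,\mathrm{vac}\rangle$ is invariant, and

$$
\begin{aligned}
U|e,\mathrm{vac}\rangle&=e^{-\Delta/2}|e,\mathrm{vac}\rangle+\sqrt{1-e^{-\Delta}}\,|g,h\rangle,\\
U^\dagger|e,\mathrm{vac}\rangle&=e^{-\Delta/2}|e,\mathrm{vac}\rangle+\sqrt{1-e^{-\Delta}}\,|g,f\rangle .
\end{aligned}
$$

Here $h$ and $f$ are normalized one-photon packets with falling and rising exponential profiles. Up to an error $\kappa=\sqrt2e^{-\Delta/2}$ in norm, $U$ therefore maps $|e,\mathrm{vac}\rangle$ to $|g,h\rangle$ and $|g,f\rangle$ to $|e,\mathrm{vac}\rangle$.

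Divide the time axis into $N$ bins of length $2\Delta$. Encode logical qubit $0$ in the atom. Encode logical qubit $l\ge1$ in the states $\mathrm{vac}$ and $f$ of the second half of bin $l$. Let $E$ be this encoding isometry, including $A$.

In each bin the atom first emits its qubit and then absorbs the next one. Hence

$$
\|U(2l\Delta,0)E-E_l\|\le2l\kappa,
$$

where $E_l$ is an isometry that stores logical qubit $l$ in the atom and leaves $A$ in place.

For a unitary system operator $Y$ we have $YE_l=E_lY_{A,l}$, where $Y_{A,l}$ is the same gate acting on $A$ and logical qubit $l$. It follows that

$$
\|Y(2l\Delta)E-E\,Y_{A,l}\|\le4N\kappa. \tag{27}
$$

Any gate on two logical qubits is a product of three such gates, two of them swaps with $A$.

With the system initially in its ground state, Eq. (1) thus reproduces the amplitude $\langle0\dots0|Q|0\dots0\rangle$ of an arbitrary circuit $Q$ of $n$ such gates, with error at most $4nN\kappa$. This error is below $1/100$ for a $\Delta$ of order $\log(nN)$. Let $Q$ consist of a given computation, followed by $\sigma^z$ on its output qubit and by the inverse computation. The amplitude is then $1-2P_{\rm accept}$.

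Estimating $g$ to within $1/10$ is therefore hard for promise-BQP, even for this fixed system. Since $w\le k\le n$, a classical algorithm polynomial in $n$, $T$ and $k$ would simulate every quantum computation in polynomial time.

## VI. Summary

We have extended the stochastic wave function calculation of multitime correlation functions from time-ordered products to products in any order. The central step is a jump process that follows the folded contour and can both create and delete photons. The balance equation (15) ensures that its record has exactly the Born distribution. The resulting estimator is unbiased and bounded by the product of the operator norms, and the mean number of jumps grows at most linearly with time.

The state vectors have dimension $D^w$, compared with $D^W$ for the generalized regression theorem. The gain is at least a factor $D$ for every ordering. For the standard out-of-time-order functions of any degree, the dimension is reduced to its square root.

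Three limitations remain. The error bound is absolute, so very small correlations require many realizations. The bounds concern the exact process; we have not analyzed the step size control needed near zeros of $\theta$, nor tested the algorithm numerically. Finally, Sec. V C is evidence against a polynomial dependence on the number of folds, but it does not show that the exponent $w$ is optimal.

## Appendix: Calculation of the amplitude of a record

We prove Eq. (12). Let $G_l$ be the product of the propagators and operators on branch $l$, so that

$$
\Theta=G_m\cdots G_1|\psi_0,\mathrm{vac}\rangle .
$$

Let $G_l(t)$ be the part of $G_l$ that belongs to times in $[0,t]$, and put

$$
dS_l=\sum_\mu\big(J_{l\mu}\,dB_\mu^\dagger-J_{l\mu}^\dagger\,dB_\mu\big)-K_l\,dt .
$$

For odd $l$, Eq. (3) gives $dG_l=dS_l\,G_l$, with $G_l\to F_lG_l$ at an operator. For even $l$, the adjoint of Eq. (3) and the signs in Eq. (7) give $dG_l=G_l\,dS_l$, with $G_l\to G_lF_l$.

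For a quantity that belongs to branch $l$, let a hat indicate that it acts on the $l$th factor of $\mathcal H^{\otimes m}$ and that its system indices are transposed if $l$ is even. All branches then obey equations of the same form,

$$
d\hat G_l=d\hat S_l\,\hat G_l,\qquad \hat G_l\to\hat F_l\hat G_l .
$$

Consider $M=\hat G_m\cdots\hat G_1$. The coefficient matrices of one branch commute with the $\hat G_l$ of all other branches, and the noise increments commute with every $\hat G_l(t)$. The Itô rule therefore gives

$$
dM=\Big[\sum_\mu\big(\hat{\mathcal C}_\mu\,dB_\mu^\dagger-\hat{\mathcal C}_\mu^\dagger\,dB_\mu\big)-\hat{\mathcal K}\,dt\Big]M, \tag{A1}
$$

where

$$
\hat{\mathcal C}_\mu=\sum_l\hat J_{l\mu},\qquad
\hat{\mathcal K}=\sum_l\hat K_l+\sum_{l>l'}\sum_\mu\hat J_{l\mu}^\dagger\hat J_{l'\mu}. \tag{A2}
$$

At an operator, $M$ is multiplied by $\hat{\mathcal F}=\prod_l\hat F_l$. By induction on $m$, the matrices $\hat{\mathcal C}_\mu$, $\hat{\mathcal K}$ and $\hat{\mathcal F}$ equal those of Eq. (8) for odd $m$, and their transposes for even $m$.

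Apply Eq. (A1) to $x\otimes\mathrm{vac}$ with $x\in\mathcal H^{\otimes m}$. The terms with $dB_\mu$ vanish, because $M(t)$ leaves the field after time $t$ in the vacuum. Iterating the remaining equation shows that the component of $M(T)(x\otimes\mathrm{vac})$ on the record $\xi$ is $M(\xi)x$. The matrix $M(\xi)$ is the time-ordered exponential of $-\hat{\mathcal K}$, interrupted by $\hat{\mathcal C}_\mu$ at the points of $\xi$ and by $\hat{\mathcal F}$ at the operators.

It remains to carry out the sums over system indices in $G_m\cdots G_1\psi_0$. The field operators already stand in the correct order in $M$. For odd $l$, the sum in $G_{l+1}G_l$ joins the row indices of $\hat G_l$ and $\hat G_{l+1}$. For even $l$ it joins their column indices. Each sum is a contraction with $\Omega$, and the column index of $\hat G_1$ is contracted with $\psi_0$.

For odd $m$, the amplitude $\Theta(\xi)$ is therefore obtained by forming $M(\xi)x_m^{\rm in}$ and contracting its first $m-1$ factors with $x_{m-1}^{\rm in}$. For even $m$, the same holds with $M(\xi)^T$ in place of $M(\xi)$. Transposition reverses the order of the times and restores the matrices of Eq. (8).

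In both cases the vector before the contraction is $x_m$ at the end of its sweep. Thus $\Theta(\xi)=X_m\,x_{m-1}^{\rm in}$, which is Eq. (12).
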